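\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,stmaryrd,fullpage,enumitem,hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{conventions}[definition]{Conventions}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fol}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\II}{\mathit{II}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
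\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Complete metrics of bounded geometry]{Every non-imprisoning conformal class contains a complete metric of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Nardmann proved that the curvature of a semi-Riemannian metric, together with its covariant derivatives, can be made to decay arbitrarily fast by a conformal change. For Riemannian metrics they also obtained completeness and large injectivity and convexity radii. We extend these conclusions to all signatures. The radii, measured with an auxiliary Riemannian metric, can always be made large, and all geodesics can be made complete whenever no null geodesic is imprisoned in a compact set. Thus every globally hyperbolic spacetime is conformal to a complete one, spacelike geodesics included, and every semi-Riemannian metric on an open manifold is homotopic to a complete one. It is not enough to assume that the imprisoned null geodesics are complete: we construct a null complete closed Lorentzian $3$-manifold whose conformal class contains no complete metric. This disproves a conjecture of Romero and S\'anchez. We also show that completeness of closed Lorentzian manifolds is not a conformal invariant.
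\end{abstract}

\maketitle

\section{Introduction. Statement of results}

By a theorem of Nomizu--Ozeki \cite{NO}, every Riemannian metric is conformal to a complete one. M\"uller--Nardmann \cite[Theorem 1.8]{MN}, refining work of Greene \cite{Greene}, showed that one can also prescribe the decay of the curvature and the growth of the injectivity and convexity radii, both for the manifold and for the leaves of a foliation. Their curvature estimates hold in every signature, but completeness and the bounds on the radii require a positive definite metric. They suggest that suitable ``mixed'' radii can be controlled in general, and they leave open how far causality conditions restore completeness \cite[Remarks 3.10, 3.11]{MN}.

For \emph{causal} geodesics of \emph{Lorentzian} metrics, the completeness problem is classical. After results of Clarke \cite{Clarke} and Seifert \cite{Seifert}, Beem \cite{Beem} proved that a spacetime without imprisoned causal curves is conformal to a timelike and null complete one. He obtained spacelike completeness for open subsets of two-dimensional Minkowski space. We know of no earlier result that covers the spacelike geodesics of a general globally hyperbolic spacetime. In this article we treat all geodesics in all signatures, under a hypothesis on null geodesics alone.

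\begin{conventions}
Manifolds are second countable, have no boundary, and carry a real-analytic atlas. Metrics and foliations are $C^\infty$. \emph{Complete} means geodesically complete, and null vectors are nonzero. A \textbf{metric on a foliation} $\Fol$ is a field of nondegenerate symmetric bilinear forms on $T\Fol$; its geodesics, curvature, gradients and Hessians are those of the leaves. Metrics on $M$ are the special case $T\Fol=TM$. In a compact exhaustion $(K_i)_{i\in\N}$, each $K_i$ lies in the interior of $K_{i+1}$; finitely many $K_i$ may be empty.
\end{conventions}

\begin{definition}[cf.\ \cite{CL} and {\cite[Remark 3.11]{MN}}]
Let $g$ be a semi-Riemannian and $h$ a Riemannian metric on $M$. For $x\in M$, let $B_r\subset T_xM$ be the open $h$-ball of radius $r$ around $0$. The \textbf{mixed injectivity radius} $\inj_g^h(x)$ is the supremum of all $r$ such that $\exp^g_x$ is defined on $B_r$ and embeds it. The \textbf{mixed convexity radius} $\conv_g^h(x)$ is the supremum of all $r\leq\inj_g^h(x)$ such that, for every $r'<r$, any two points of $\exp_x^g(B_{r'})$ are joined by exactly one $g$-geodesic $[0,1]\to\exp_x^g(B_{r'})$.
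\end{definition}

\begin{definition}\label{deftame}
Let $g_0$ be a metric on a foliation $\Fol$ on $M$. A geodesic $\gamma\colon[0,b)\to M$ with $b\leq\infty$ is \textbf{imprisoned} iff it cannot be extended to the right and its image is relatively compact in $M$. We call $g_0$
\begin{itemize}
\item \textbf{non-imprisoning} iff no null geodesic is imprisoned;
\item \textbf{tame} iff for every compact $K\subseteq M$ there is a smooth function $F\colon T\Fol\setminus0\to\R_{>0}$, positively homogeneous of degree $1$, such that $\frac{\dd}{\dd s}F(\gamma'(s))\leq0$ holds for all null geodesics $\gamma$ and all $s$ with $\gamma(s)\in K$.
\end{itemize}
\end{definition}

Both properties depend only on the conformal class, and non-imprisoning metrics are tame; see Section \ref{sectame}. Riemannian metrics have no null geodesics and thus have both properties.

We write conformal factors as $\rho^{-2}$. This lets us describe a whole neighborhood of good factors.

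\begin{definition}\label{defsmall}
A statement holds \textbf{for all small $\rho$} iff there are a locally finite family $(C_j)$ of compact subsets of $M$ and numbers $k_j\in\N$, $\delta_j>0$ such that it holds for every $\rho\in C^\infty(M,\R_{>0})$ which satisfies $\|\rho\|_{C^{k_j}(C_j)}<\delta_j$ for all $j$.
\end{definition}

\begin{fact}\label{exist}
If finitely many statements hold for all small $\rho$, then so does their conjunction. A statement which holds for all small $\rho$ holds for some real-analytic $\rho>0$.
\end{fact}
\begin{proof}
The first claim is clear. Let $(\chi_l)_{l\in\N}$ be a locally finite partition of unity with compact supports. Each support meets only finitely many $C_j$, so there are $c_l>0$ with $\|c_l\chi_l\|_{C^{k_j}(C_j)}\leq2^{-l-2}\delta_j$ for all $j$. Then $\sum_lc_l\chi_l$ is positive and satisfies the inequalities in \ref{defsmall}. Whitney's approximation theorem \cite[Lemma 6]{Whitney}, applied after a closed real-analytic embedding of $M$ into some $\R^N$ \cite{Grauert}, yields a real-analytic function with the same properties.
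\end{proof}

For a metric $g$ on $M$, we denote the induced metrics on $\Fol$ and on a leaf $L$ by $g_\Fol$ and $g_L$. As in \cite{MN}, we regard the second fundamental form $\II^\Fol_g$ of the leaves as a trilinear form on $TM$, using orthogonal projections. Our main result is the following.

\begin{theorem}\label{main}
Let $\Fol$ be a foliation on a manifold $M$, let $g_0$ be a semi-Riemannian metric on $M$ which is nondegenerate on $T\Fol$, and let $h_0$ be a Riemannian metric on $M$. Let $(K_i)_{i\in\N}$ be a compact exhaustion of $M$, and let $\iota,\eps_0,\eps_1,\ldots\in C^0(M,\R_{>0})$. Then for all small $\rho$, the metrics $g:=\rho^{-2}g_0$ and $h:=\rho^{-2}h_0$ satisfy:
\begin{enumerate}[label=(\roman*)]
\item\label{m1} For every $i$, the functions $\abs{\nabla_g^i\Riem_g}_h$, $\abs{\nabla_{g_\Fol}^i\Riem_{g_\Fol}}_{h_\Fol}$ and $\abs{\nabla_g^i\II_g^\Fol}_h$ are $<\eps_i$ on $M\setminus K_i$.
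\item\label{m2} $\inj_g^h\geq\conv_g^h>\iota$, and $\inj_{g_L}^{h_L}\geq\conv_{g_L}^{h_L}>\iota|_L$ for every leaf $L$.
\item\label{m3} If $g_0$ is tame, for instance non-imprisoning, then $g$ is complete.
\item\label{m4} If $(g_0)_\Fol$ is tame, for instance non-imprisoning, then $g_L$ is complete for every leaf $L$.
\end{enumerate}
\end{theorem}

\noindent\emph{Remark 1.} In \cite[Theorem 1.8]{MN}, one real-analytic $u=-\ln\rho$ is constructed which exceeds a given $u_0$ and satisfies \ref{m1}; \ref{m2}--\ref{m4} are obtained there when the metric in question is Riemannian. These statements are contained in Theorem \ref{main}. Indeed, $u>u_0$ holds for all small $\rho$. The indefinite $h_0$ allowed in \cite{MN} give tensor norms that are locally dominated by Riemannian ones. For Riemannian metrics our proof bounds the usual radii as well; see \ref{radii}.

\smallskip\noindent\emph{Remark 2.} Statement \ref{m2} confirms the suggestions of \cite[Remark 3.11]{MN}. By Fact \ref{exist}, one $\rho$ serves for finitely many metrics at once. In particular, we can make $h$ complete and of bounded geometry, too.

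\begin{corollary}\label{spacetime}
Every strongly causal spacetime, in particular every globally hyperbolic one, is conformal to a spacetime which is timelike, null and spacelike complete and satisfies the estimates \ref{main}\ref{m1},\ref{m2}.
\end{corollary}
\begin{proof}
Strongly causal spacetimes are non-imprisoning \cite[Proposition 6.4.7]{HE}.
\end{proof}

Causality alone does not suffice; see Example \ref{carter}. In \cite[Remark 3.10]{MN}, it is recorded as an open question whether a manifold with a Lorentzian metric always has a complete one. For open manifolds the answer is yes, in every signature:

\begin{corollary}\label{open}
On a manifold without compact components, every semi-Riemannian metric is homotopic, through semi-Riemannian metrics, to a complete one. In particular, every noncompact connected manifold of dimension $\geq2$ admits a complete Lorentzian metric.
\end{corollary}

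Some hypothesis is needed in \ref{main}\ref{m3}: an incomplete imprisoned null geodesic stays incomplete under every conformal change; cf.\ \cite[Example 3.9]{MN}. The best conceivable theorem would say that this is the only obstruction. On closed manifolds one might even expect more, because Romero and S\'anchez conjectured that null complete closed Lorentzian manifolds are complete (see \cite{Mehidi} and \cite[\S3.1]{CS}). Their conjecture would imply that completeness of closed Lorentzian manifolds is conformally invariant, a problem discussed in \cite{CS,Sanchez}. All three statements are false:

\begin{theorem}\label{counter}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{ca} There is a closed real-analytic Lorentzian $3$-manifold $(M,g_0)$ which is null and timelike complete, such that every metric conformal to $g_0$ has an incomplete spacelike geodesic. Moreover, for any Riemannian norm on $TM$ there is a constant $C$ with $\abs{\gamma'(s)}\leq C\abs{\gamma'(0)}$ for all causal $g_0$-geodesics $\gamma$ and all $s\in\R$.
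\item\label{cb} There is a closed $3$-manifold with two conformal Lorentzian metrics of which exactly one is complete.
\end{enumerate}
\end{theorem}

Thus tameness in \ref{main}\ref{m3} cannot be replaced by a uniform bound on the velocities of null geodesics, and not even by completeness of $g_0$. (On a closed manifold, every $\rho$ has arbitrarily small constant multiples.) Products with flat Riemannian tori refute the Romero--S\'anchez conjecture, and conformal invariance, in every dimension $\geq3$. We do not obtain a condition that is both necessary and sufficient for a conformal class to contain a complete metric, and we do not settle the question of \cite[Remark 3.10]{MN} for closed manifolds.

\medskip
The idea behind \ref{main}\ref{m3} is short. By \ref{m2}, an incomplete geodesic must be fast with respect to $h$ near the end of its domain. For a fast geodesic, the force exerted by the conformal factor is at most proportional to the momentum, so tameness bounds the momentum by a constant that does not depend on $\rho$. If $\rho$ decays quickly enough, this bound makes the geodesic slow when it gets far out, which is a contradiction.

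Section \ref{sectame} contains the momentum estimate, and Section \ref{secradii} treats the radii. Theorem \ref{main} and Corollary \ref{open} are proved in Section \ref{secproof}, and Theorem \ref{counter} in Section \ref{seccounter}.

\section{Tame metrics}\label{sectame}

In this section and the next, $g_0$ is a metric on a foliation $\Fol$ on $M$, and $h_0$ is a Riemannian metric on $M$ with norm $\abs{\cdot}$. We put $g=\rho^{-2}g_0$ and $h=\rho^{-2}h_0$. Gradients and Hessians refer to $g_0$. The connections are related by \cite[Theorem 1.159]{Besse}
\begin{equation}\label{LC}
\nabla^g_vZ=\nabla^{g_0}_vZ-\rho^{-1}\big(\dd\rho(v)Z+\dd\rho(Z)v-g_0(v,Z)\grad\rho\big).
\end{equation}
Let $\gamma$ be a $g$-geodesic, and let $E$ be the constant $g(\gamma',\gamma')$. By \eqref{LC}, the \textbf{momentum} $V:=\rho^{-2}\gamma'$ satisfies
\begin{equation}\label{momentum}
\nabla^{g_0}_{\gamma'}V=-E\rho^{-1}\grad\rho,\qquad g_0(V,V)=E\rho^{-2}.
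\end{equation}
If $E=0$, then $V$ is therefore the velocity of a reparametrization of $\gamma$ as a $g_0$-geodesic. Hence the properties in \ref{deftame} are conformally invariant; for tameness, replace $F$ by $\rho^{-2}F$.

\begin{lemma}\label{examples}
Each of the following conditions implies that $g_0$ is tame.
\begin{enumerate}[label=(\alph*)]
\item\label{ea} $g_0$ is non-imprisoning.
\item\label{eb} Some $f\in C^\infty(M,\R)$ has positive definite Hessian.
\item\label{ec} $g_0$ is a Lorentzian metric on $M$ with a timelike conformal Killing field $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S\subset T\Fol$ be the $h_0$-unit sphere bundle. By homogeneity of the geodesic equation, there are a smooth vector field $\Xi$ and a smooth function $\beta$ on $S$ such that the direction $\xi=\gamma'/\abs{\gamma'}$ of each nonconstant $g_0$-geodesic satisfies
\[
\xi'=\abs{\gamma'}\,\Xi(\xi),\qquad(\ln\abs{\gamma'})'=\abs{\gamma'}\,\beta(\xi).
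\]
Let $K\subseteq M$ be compact, and let $N\subseteq S$ be the compact set of null unit vectors over $K$. For \ref{ea} and \ref{eb}, it suffices to find $\alpha\in C^\infty(S,\R)$ with $\Xi\alpha>0$ on $N$. Then $F(v):=\abs{v}\exp(-C\alpha(v/\abs{v}))$ has the required property for large $C$.

\ref{ea} We use the standard construction of an escape function; cf.\ \cite[\S6]{DH}. Cutting $\Xi$ off outside a neighborhood of $S|_K$, we may assume that it has a global flow $\Phi$. Let $\xi\in N$. There is a $T>0$ with $\Phi_T(\xi)\notin N$; otherwise $K$ would contain a null geodesic of infinite $h_0$-length, which would be imprisoned. Choose a smooth $\chi\geq0$ with $\chi(\xi)>0$ and $\Phi_T(\operatorname{supp}\chi)\cap N=\emptyset$, and put $\alpha_\xi:=\int_0^T\chi\circ\Phi_{-t}\,\dd t$. Then $\Xi\alpha_\xi=\chi-\chi\circ\Phi_{-T}$, which equals $\chi$ on $N$. By compactness, a finite sum of such functions serves as $\alpha$.

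\ref{eb} Put $\alpha(\xi):=\e^{\mu f}\dd f(\xi)$. Then
\[
\Xi\alpha=\e^{\mu f}\big(\Hess f(\xi,\xi)-\beta\,\dd f(\xi)+\mu\,\dd f(\xi)^2\big)\geq\e^{\mu f}\big(\Hess f(\xi,\xi)-\beta^2/(4\mu)\big),
\]
which is positive on $N$ if the constant $\mu>0$ is large.

\ref{ec} The quadratic form $F(v)^2:=g_0(Z,v)^2-\frac12g_0(Z,Z)g_0(v,v)$ is positive definite. It is constant along null geodesics, because $g_0(Z,\gamma')$ is.
\end{proof}

By \ref{ec}, Theorem \ref{main} also recovers the completeness theorem of Romero--S\'anchez \cite{RS} for closed manifolds. The point of the next lemma is that its constant is independent of $\rho$.

\begin{lemma}\label{key}
Let $g_0$ be tame, and let $K\subseteq M$ be compact. There is a constant $D(K)\geq1$ with the following property. Let $\rho>0$ satisfy $\rho+\abs{\dd\rho}\leq1$ on $K$, and let $\gamma\colon[0,s_1]\to K$ be a $g$-geodesic with
\[
s_1\leq1,\qquad\abs{g(\gamma',\gamma')}\leq1,\qquad\abs{\gamma'}_h\geq1\ \text{ on }[0,s_1].
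\]
Then its momentum satisfies $\abs{V(s_1)}\leq D(K)\abs{V(0)}$.
\end{lemma}
\begin{proof}
Choose $F$ as in \ref{deftame}, and let $\mathcal G$ be the geodesic spray of $g_0$. The constants $C_1,C_2,C_3$ below do not depend on $\rho$ or $\gamma$. We claim that
\begin{equation}\label{spray}
(\mathcal GF)(v)\leq C_1\abs{g_0(v,v)}\qquad\text{for all nonzero }v\in T\Fol|_K.
\end{equation}
Both sides are homogeneous of degree $2$, so we may assume $\abs{v}=1$. Since $g_0$ is nondegenerate, $0$ is a regular value of $q(v):=g_0(v,v)$ on each unit sphere. By compactness, every $v$ with $\abs{q(v)}$ below some positive threshold thus has distance $O(\abs{q(v)})$ from a null unit vector in the same fiber, where $\mathcal GF\leq0$. Since $\mathcal GF$ is smooth, this proves \eqref{spray} for such $v$. For the other $v$, it suffices that $\mathcal GF$ is bounded.

The fiber derivative of $F$ is homogeneous of degree $0$, hence bounded over $K$. We split the derivative of the curve $V$ in $T\Fol$ into its horizontal part $\rho^2\mathcal G(V)$ and its vertical part $\nabla^{g_0}_{\gamma'}V$. Then \eqref{momentum} and \eqref{spray} give
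\[
\frac{\dd}{\dd s}F(V)\leq C_1\abs{E}+C_2\abs{E}\rho^{-1}\abs{\dd\rho}\leq(C_1+C_2)\rho^{-1}.
\]
As $\rho\abs{V}=\abs{\gamma'}_h\geq1$, the right-hand side is at most $(C_1+C_2)\abs{V}\leq C_3F(V)$. Hence $F(V(s_1))\leq\e^{C_3}F(V(0))$. The lemma follows, because $F$ and $\abs{\cdot}$ are comparable over $K$.
\end{proof}

\begin{example}\label{carter}
This is a variant of Carter's example \cite[\S6.4]{HE}. Let $\mathbb T$ be a quotient torus of the $(x,y)$-plane in which the $x$-lines are dense. Equip $\R\times\mathbb T$ with the metric $r^2\dd x^2-2\,\dd r\,\dd x+\dd y^2$. The gradient of $r$ is causal, so $r$ is constant on any closed causal curve. Such a curve would have to run along an $x$-line, which is impossible. Thus the spacetime is causal. The null geodesic $s\mapsto(s,-2/s,0)$, $s\in[-1,0)$, is imprisoned and incomplete. Hence no conformal metric is complete.
\end{example}

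\section{Lower bounds on mixed injectivity and convexity radii}\label{secradii}

We replace the comparison geometry used in \cite[\S3]{MN} by a rescaled version of Whitehead's argument \cite{Whitehead}. Here $B_r$ denotes the open euclidean ball of radius $r$ around $0\in\R^n$.

\begin{lemma}\label{local}
For each $n$ there is a $\delta>0$ such that every torsion-free connection on $B_{10}$ whose Christoffel symbols have $C^2$-norm $\leq\delta$ has the following properties. For $y\in B_2$, the map $\exp_y$ is defined on $B_5$ and embeds it. For $r\leq1$, the set $U_r:=\exp_0(B_r)$ lies in $B_2$, and any two of its points are joined by exactly one geodesic $[0,1]\to U_r$. The initial velocity of this geodesic lies in $B_3$.
\end{lemma}
\begin{proof}
Apply Gronwall's inequality to the geodesic equation and its first two variational equations. It shows that, for small $\delta$, the map $(y,v)\mapsto\exp_y(v)$ is defined on $\overline{B_2}\times\overline{B_5}$ and as $C^2$-close to $y+v$ as we wish. Thus $\exp_y$ embeds $\overline{B_5}$, with image containing $y+B_4$. Moreover, $f:=\abs{\exp_0^{-1}}^2$ is $C^2$-close to $\abs{\cdot}^2$ on $B_4$, so its covariant Hessian is positive definite there.

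Let $y,z\in U_r=\{f<r^2\}\subset B_{11/10}$. Then $v:=\exp_y^{-1}(z)\in B_3$. The geodesic $s\mapsto\exp_y(sv)$, $s\in[0,1]$, is close to a straight segment and thus lies in $B_2$. Since $f$ is convex along it, it lies in $U_r$. A geodesic $[0,1]\to U_r$ from $y$ with initial speed $\geq5$ would meet $\exp_y(\partial B_5)$, which is disjoint from $B_3$. So there is none, and uniqueness follows from the injectivity of $\exp_y$ on $B_5$.
\end{proof}

\begin{theorem}\label{radii}
Let $\iota\in C^0(M,\R_{>0})$. For all small $\rho$, every leaf $L$ satisfies $\conv_{g_L}^{h_L}>\iota|_L$. If $g_0$ is Riemannian, the same bound holds for the usual injectivity and strong convexity radii of $g_L$.
\end{theorem}
\begin{proof}
Cover $M$ by compact sets $C_j$ which have compact neighborhoods $C_j'$, each inside a foliation chart, such that $(C_j')$ is locally finite. Fix $j$ and a number $R>\max_{C_j}\iota$. It suffices to show that the radii are $\geq R$ on $C_j$ whenever $\eps:=\|\rho\|_{C^3(C_j')}$ is small enough.

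Let $x\in C_j$ and $n=\dim\Fol$. Choose a linear isometry $\Theta\colon\R^n\to(T_x\Fol,h_0)$. In the chart, $\Theta$ and $\Theta^{-1}$ are matrices which are bounded uniformly in $x$. For small $\eps$, the formula
\[
\psi(y):=x+R\rho(x)\Theta y
\]
embeds $B_{10}$ into the intersection of $C_j'$ with the plaque through $x$. We have $\psi^*g=R^2\hat\rho^{-2}\hat g$, where $\hat\rho:=(\rho\circ\psi)/\rho(x)$ and $\hat g_y:=\Theta^*(g_0)_{\psi(y)}$. Now $\hat\rho(0)=1$, and $\hat g$ and its inverse are uniformly bounded. For $l=1,2,3$, the $l$th derivatives of $\hat\rho$ are $O(\rho(x)^{l-1}\eps)$, and those of $\hat g$ are $O(\rho(x)^l)$. Hence the Christoffel symbols of $\psi^*g$ are $O(\eps)$ in $C^2(B_{10})$, uniformly in $x$, and Lemma \ref{local} applies. Since $\dd_0\psi$ maps $B_r$ onto the $h$-ball of radius $rR$, we obtain $\conv_{g_L}^{h_L}(x)\geq R$.

If $g_0$ is Riemannian, apply this with an $h_0$ that extends $g_0$. Then $R^{-2}\psi^*g$ is $C^0$-close to the euclidean metric. So the injectivity radius of $g_L$ is $\geq4R$ on $\psi(B_2)$, while the geodesics given by \ref{local} have length $<4R$. They are therefore the unique minimizers in $L$, and the balls around $x$ of radius $\leq R$ are strongly convex.
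\end{proof}

\section{Proof of the main results}\label{secproof}

For the curvature, we use an observation familiar from conformally compact geometry (cf.\ \cite{Mazzeo}): in terms of $\rho$, the relevant quantities are polynomials. It takes the place of the flatzoomer theorem \cite[Theorem 4.1]{MN}.

\begin{proof}[Proof of Theorem \ref{main}]
By Fact \ref{exist}, we can treat the four statements separately.

\ref{m1} Call a $\rho$-dependent field $T$ of $r$-linear forms \emph{admissible} iff $\rho^rT$ is a polynomial in $\rho$ and finitely many of its derivatives, with smooth coefficients and without constant term. The conformal transformation rule for the curvature \cite[Theorem 1.159]{Besse} and \eqref{LC} give
\begin{align*}
\rho^4\Riem_g&=\rho^2\Riem_{g_0}+g_0\varowedge\big(\rho\Hess\rho-\tfrac12g_0(\grad\rho,\grad\rho)\,g_0\big),\\
\rho^3\II_g^\Fol(v,w,z)&=\rho\,\II_{g_0}^\Fol(v,w,z)+g_0(v^\top,w^\top)\,\dd\rho(z^\perp),
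\end{align*}
where $\top$ and $\perp$ denote the components tangent and normal to $\Fol$. Thus $\Riem_g$ and $\II_g^\Fol$ are admissible. If $T=\rho^{-r}S$ is admissible, then so is $\nabla_gT$, because by \eqref{LC}
\[
\rho^{r+1}\nabla_gT=\rho\nabla_{g_0}S+(\text{terms bilinear in $\dd\rho$ and $S$}).
\]
The same argument applies leafwise to $\Riem_{g_\Fol}$. For admissible $T$, the function $\abs{T}_h=\abs{\rho^rT}_{h_0}$ is as small as we like on a given compact set, provided a suitable $C^k$-norm of $\rho$ is small there. The compact sets $C_j:=K_j\setminus\operatorname{int}K_{j-1}$, $j\geq1$, form a locally finite family, and $M\setminus K_i\subseteq\bigcup_{j>i}C_j$. So on $C_j$ only the finitely many inequalities with $i<j$ are needed. This proves \ref{m1}.

\ref{m2} This is Theorem \ref{radii}, applied to $g_0$ and to $(g_0)_\Fol$.

\ref{m4} Let $D_j:=D(K_j)$ be the constants of Lemma \ref{key} for $(g_0)_\Fol$. For all small $\rho$ we have
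\[
\rho+\abs{\dd\rho}\leq1,\qquad\inj_{g_L}^{h_L}>1\ \text{ for all leaves }L,\qquad\rho\leq\frac1{jD_j}\ \text{ on }\partial K_j\text{ for all }j\geq1.
\]
Assume that some leaf is incomplete. After an affine reparametrization and a restriction, we get a $g_\Fol$-geodesic $\gamma\colon[0,b)\to M$ which cannot be extended to $b$, with $\abs{g(\gamma',\gamma')}\leq1$ and $b\leq1$. If $\abs{\gamma'(s)}_h\leq1$ held for some $s$, then $\gamma$ would extend to $s+1\geq b$, because $\inj_{g_L}^{h_L}>1$. Therefore
\[
\rho\abs{V}=\abs{\gamma'}_h>1\quad\text{on }[0,b).
\]
Choose $j\geq\abs{V(0)}$ with $\gamma(0)\in\operatorname{int}K_j$. If $\gamma$ met $\partial K_j$, then at the first such time Lemma \ref{key} would give $\rho\abs{V}\leq D_j\abs{V(0)}/(jD_j)\leq1$, which is false. So $\gamma$ stays in $K_j$, and by the same lemma $\gamma'=\rho^2V$ stays in a compact subset of $T\Fol$. As an integral curve of the geodesic spray, $\gamma'$ then extends beyond $b$. This is a contradiction.

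\ref{m3} This is the case $T\Fol=TM$ of \ref{m4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{open}]
We use Gromov's theorem \cite[\S7.2]{EM}: on a manifold without compact components, every formal solution of an open, diffeomorphism-invariant differential relation for sections of a natural fiber bundle is homotopic, through formal solutions, to a genuine solution.

Consider pairs $(g,f)$ of a semi-Riemannian metric and a function, and the second-order relation ``$\Hess_gf$ is positive definite''. It is open and diffeomorphism-invariant. Let $g_1$ be the given metric and $h_0$ a Riemannian metric. We assign to each point the $2$-jet of $g_1$ and the $2$-jet of a function with value $0$, differential $0$ and Hessian $h_0$ at that point. This is a formal solution. Hence there is a solution $(g_0,f)$ with $g_0$ homotopic to $g_1$. By Lemma \ref{examples}\ref{eb}, $g_0$ is tame. By \ref{main} and \ref{exist}, it is conformal, and thus homotopic, to a complete metric.

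The last claim follows because a noncompact connected manifold has a nowhere vanishing vector field, and hence a Lorentzian metric.
\end{proof}

\section{Two counterexamples on closed manifolds}\label{seccounter}

Both examples live on torus bundles over the circle. We put
\begin{align*}
\lambda&:=(1+\sqrt5)/2,&A&:=\diag(\lambda,-1/\lambda)&&\text{for \ref{counter}\ref{ca}},\\
\lambda&:=(3+\sqrt5)/2,&A&:=\diag(\lambda,1/\lambda)&&\text{for \ref{counter}\ref{cb}}.
\end{align*}
The matrix $A$ is conjugate to $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ or to its square. Hence it preserves a lattice $\Lambda$ in the $(x,y)$-plane for which the vertical lines $\{x=\text{const}\}$ are dense in $\R^2/\Lambda$. By translation invariance:
\begin{equation}\label{dense}
\text{For each $r>0$, all sufficiently long vertical segments are $r$-dense in $\R^2/\Lambda$.}
\end{equation}
Let $M$ be the quotient of $\R\times\R^2$ by $\Lambda$ and $\sigma(t,z):=(t+1,Az)$. We compute on the covering. The vector fields $\partial_t$ and $X:=\lambda^t\partial_x$ are $\sigma$-invariant. The field $Y:=\lambda^{-t}\partial_y$ changes sign under $\sigma$ in case \ref{ca} and is invariant in case \ref{cb}. Thus each iterated derivative of a smooth function on $M$ along these three fields is bounded. For a covector $\nu\,\dd t+p_x\dd x+p_y\dd y$, let
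\[
P:=\lambda^tp_x,\qquad R:=\lambda^{-t}p_y.
\]
Then $\nu^2+P^2+R^2$ defines a Riemannian metric on $M$.

We describe a Lorentzian metric $g_0$ by its dual quadratic form $H$ on $T^*M$. For $U\in C^\infty(M,\R_{>0})$, an \textbf{orbit} is a solution of Hamilton's equations for $\frac12(H-U)$ on the level $H=U$. A dot denotes the derivative with respect to its time $\tau$. Since $H-U=U\cdot(H/U-1)$, orbits project to spacelike geodesics of $Ug_0$ with affine parameter $\int U\dd\tau$. In both examples $\dot t=\nu$, and we use $t$ as parameter while $\nu>0$. To show that $Ug_0$ is spacelike incomplete, it therefore suffices to find an orbit which is defined for all large $t$ and satisfies
\begin{equation}\label{goal}
\nu>0,\qquad\int^\infty\frac{\dd t}{\nu}<\infty.
\end{equation}
We will select such orbits by nested intervals. The mechanism resembles the anti-integrable limit of twist maps \cite{AA}: a very strong twist allows us to choose the position in the torus anew in each period. We write $\osc_I$ for the difference between maximum and minimum on $I$.

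\subsection*{The example for \ref{counter}\ref{ca}}
Let $a(t):=\sin^2\pi t$ and $b(t):=\cos\pi t$. We define $g_0$ by
\[
H:=\nu^2+R^2-2bPR-a^2P^2=\nu^2+(R-bP)^2-(a^2+b^2)P^2.
\]
This form is Lorentzian. It descends to $M$, because $b$ and $R$ both change sign under $\sigma$.

Along a causal $g_0$-geodesic, $p_x$, $p_y$ and $E:=H\leq0$ are constant, and
\[
\dot t^2=\nu^2=E+a^2P^2+2b\,p_xp_y-R^2.
\]
If $p_y\neq0$, the right-hand side is negative at all even or at all odd integers $t$. If $p_y=0$, then $\abs{\dot t}\leq a\lambda^t\abs{p_x}$, so by Gronwall's inequality $t$ is constant or never an integer. In each case $t$ stays in an interval of length $2$. Hence $\abs{P}$ and $\abs{R}$ change by factors of at most $\lambda^2$, and $\nu^2\leq2P^2$. This proves the velocity bound in \ref{counter}\ref{ca}, and with it null and timelike completeness.

For $U=1$, an orbit with $p_x=1$, $p_y=0$ and $\nu>0$ has $\nu^2=1+\lambda^{2t}\sin^4\pi t$. It spends time $O(\lambda^{-k/2})$ in $\{k\leq t\leq k+1\}$, so \eqref{goal} holds. This already disproves the Romero--S\'anchez conjecture.

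Now let $U$ be arbitrary. Let $\bar U(t)$ be its mean over the torus $\{t\}\times\R^2/\Lambda$, and let $\tilde U:=U-\bar U$. Multiplying $U$ by a constant, we may assume $\bar U=1$ on $\Z$. Orbits satisfy
\begin{equation}\label{hamilton}
\dot x=-\lambda^t(a^2P+bR),\quad\dot y=\lambda^{-t}(R-bP),\quad\dot p_x=\tfrac12\lambda^{-t}XU,\quad\dot p_y=\tfrac12\lambda^tYU.
\end{equation}
The product $PR=p_xp_y$ is no longer conserved. We replace it by $W:=2PR+b\tilde U$. From \eqref{hamilton}, $H=U$ and $1-b^2=a$, we obtain
\begin{align}
\dot W&=aP\,(YU-ab\,XU)+R\,(a\,XU+b\,YU)+\nu\,\partial_t(b\tilde U),\label{Wdot}\\
\nu^2&=a^2P^2+\bar U+bW+a\tilde U-R^2.\label{nu}
\end{align}
Let $G:=YU-ab\,XU+\partial_t(b\tilde U)$. This function satisfies $G\circ\sigma=-G$ and has mean zero on each torus. For $z\in\R^2$, define
\[
c_z(\theta):=z-\int_{1/2}^\theta\Big(\lambda^sa(s),\ \lambda^{-s}\frac{b(s)}{a(s)}\Big)\dd s\quad(0<\theta<1),\qquad\kappa(z):=\int_0^1G\big(\theta,c_z(\theta)\big)\,\dd\theta.
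\]
The Melnikov-type integral $\kappa$ is continuous and $\Lambda$-periodic. It has mean zero, because $z\mapsto c_z(\theta)$ is a translation.

Put $\delta_k:=\lambda^{-k/4}$ and $t_k:=k-\delta_k$. For an orbit parametrized by $t$, put
\[
W_k:=W(t_k),\qquad z_k=(\xi_k,\zeta_k):=A^{-k}\big(x(k+\tfrac12),\,y(k+\tfrac12)\big).
\]
The implied constants in what follows depend only on $U$.

\begin{lemma}\label{passage}
Let $k$ be large. An orbit with $\nu>0$, $\abs{W}\leq\frac14$ and $p_x\in[\frac12,2]$ at $t=t_k$ reaches $t=t_{k+1}$ with $\nu>0$ throughout, and the following hold on $[t_k,t_{k+1}]$.
\begin{enumerate}[label=(\roman*)]
\item\label{p1} The elapsed time $\int\dd t/\nu$ and the change of $p_x$ are $O(\delta_k^2)$.
\item\label{p2} $W_{k+1}=W_k+(-1)^k\kappa(z_k)+O(\delta_k)$.
\item\label{p3} $x(t)-x(t_k)=-\int_{t_k}^t\lambda^sa(s)\,\dd s+O(\lambda^k\delta_k)$.
\item\label{p4} $\lambda^k\big(y(t_{k+1})-y(k+\frac12)\big)=O(\delta_k^{-1})$.
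\item\label{p5} With $c_0:=\pi^{-1}\int_\R(1+s^4)^{-1/2}\dd s$,
\[
\lambda^k\big(y(k+\tfrac12)-y(t_k)\big)=-(-1)^k\,\frac{c_0\,p_x(t_k)^{1/2}}{(1+(-1)^kW_k)^{1/4}}\;\delta_k^{-2}+O(\delta_k^{-1}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\delta=\delta_k$ and $m=1+(-1)^kW_k\in[\frac34,\frac54]$. We call $[k-\delta,k+\delta]$ the inner zone and $[k+\delta,t_{k+1}]$ the outer zone. Consider the orbit as long as $t\leq t_{k+1}$ and
\begin{equation}\label{boot}
\nu\geq\tfrac12\max\{1,aP\},\qquad\abs{R}\leq1,\qquad\tfrac14\leq p_x\leq4.
\end{equation}
Then $P$ is comparable to $\delta^{-4}$. Since $a\geq4\dist(t,\Z)^2$, the elapsed time is at most a constant times $\int_\R(1+\delta^{-4}\theta^2)^{-1}\dd\theta=\pi\delta^2$. With \eqref{hamilton}, this gives \ref{p1}. By \eqref{Wdot}, $\dd W/\dd t=O(1)$. Thus $W=W_k+O(t-t_k)$, so $PR=O(1)$ and $R=O(\delta^4)$. In the outer zone we have $1/a=O(\delta^{-2})$ and $1/(aP)=O(\delta^2)$. Therefore \eqref{nu} yields
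\begin{equation}\label{zones}
\nu^2=a^2P^2+m+O(\delta)\ \text{ in the inner zone},\qquad\nu=aP\,(1+O(\delta^4))\ \text{ in the outer zone}.
\end{equation}
At $t=t_k$, the estimates for $R$ and $\nu$ follow directly from the hypotheses. For large $k$, the inequalities \eqref{boot} thus hold initially and continue to hold with room to spare, while all momenta stay bounded. So the orbit reaches $t_{k+1}$, and the estimates are valid on the whole interval.

In the outer zone, \eqref{hamilton}, \eqref{Wdot} and \eqref{zones} give
\begin{equation}\label{outer}
\lambda^{-t}\frac{\dd x}{\dd t}=-a+O(\delta^4),\qquad\lambda^t\frac{\dd y}{\dd t}=-\frac ba+O(\delta^2),\qquad\frac{\dd W}{\dd t}=G+O(\delta^4).
\end{equation}
Hence $A^{-k}(x,y)(k+\theta)=c_{z_k}(\theta)+O(\delta^2)$ there. On $[0,1]\times\R^2$, the function $G$ is bounded and Lipschitz. Using $G\circ\sigma^k=(-1)^kG$, we see that $W$ changes by $(-1)^k\kappa(z_k)+O(\delta)$ across the outer zone. It changes by $O(\delta)$ across the inner zone, so \ref{p2} holds. Statement \ref{p3} follows from \eqref{outer} and from $\dd x/\dd t=O(\lambda^k)$ in the inner zone. The integral of $1/a$ over the outer zone is $O(\delta^{-1})$. This proves \ref{p4} and shows that the outer zone contributes $O(\delta^{-1})$ to \ref{p5}.

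In the inner zone, put $\theta=t-k$ and $\Pi=\lambda^kp_x(t_k)$. Then $P=\Pi(1+O(\delta))$ and $a=\pi^2\theta^2(1+O(\delta))$. By \eqref{hamilton} and \eqref{zones},
\[
\lambda^k\frac{\dd y}{\dd t}=-(-1)^k\frac{\Pi}{\sqrt{\pi^4\Pi^2\theta^4+m}}\,(1+O(\delta)).
\]
The substitution $\theta=\pi^{-1}m^{1/4}\Pi^{-1/2}s$ turns $[-\delta,\delta]$ into a symmetric interval of length comparable to $\delta^{-1}$. So the fraction has integral $c_0\Pi^{1/2}m^{-1/4}(1+O(\delta))$. As $\Pi^{1/2}=\delta^{-2}p_x(t_k)^{1/2}$, we obtain \ref{p5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}\ref{ca}]
It remains to achieve \eqref{goal}. Let $k_0$ be large. We consider the orbits with $x=y=0$, $p_x=1$ and $\nu>0$ at $t=t_{k_0}$, parametrized by $W_{k_0}\in[-\frac14,\frac14]$. As long as $\abs{W_k}\leq\frac14$, we can apply Lemma \ref{passage} repeatedly, because \ref{p1} keeps $p_x=1+O(\delta_{k_0}^2)$. The quantities $W_k$ and $z_k$ depend continuously on the parameter. Since $\sum_k\delta_k^2<\infty$, it suffices to find an orbit with $\abs{W_k}\leq\frac14$ for all $k\geq k_0$.

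If $\kappa=0$, we take $W_{k_0}=0$. By \ref{p2} and $\sum_k\delta_k<\infty$, this works for large $k_0$.

Otherwise $\kappa$ takes both signs. Choose $c\in(0,\frac14]$ such that the open sets $\{\kappa>3c\}$ and $\{\kappa<-3c\}$ are nonempty. By \eqref{dense}, there are $r,\ell>0$ such that a path in $\R^2$ meets both sets whenever its first coordinate has oscillation $\leq r$ and its second has oscillation $\geq\ell$. We construct compact parameter intervals $[-c,c]=I_{k_0}\supseteq I_{k_0+1}\supseteq\dots$ with
\begin{equation}\label{induction}
W_k(I_k)=[-c,c],\qquad\osc_{I_k}\lambda^ky(t_k)\leq C\delta_k^{-1},
\end{equation}
where $C$ depends only on $\ell$ and the constant in \ref{p4}.

Assume that $I_k$ has been constructed. Summing \ref{p3} over all steps so far gives
\[
\osc_{I_k}\xi_k=O\Big(\lambda^{-k}\sum_{j\leq k}\lambda^j\delta_j\Big)=O(\delta_k).
\]
Now compare two parameters with $W_k=c$ and $W_k=-c$. For large $k_0$, \ref{p5}, \eqref{induction} and $p_x=1+O(\delta_{k_0}^2)$ show that $\osc_{I_k}\zeta_k\geq c'\delta_k^{-2}$, where $c'>0$ depends only on $c$. Thus, for large $k_0$, there is a compact interval $J\subseteq I_k$ with $\osc_J\xi_k\leq r$ and $\osc_J\zeta_k=\ell$. On $J$, the function $\kappa(z_k)$ takes values $>3c$ and $<-3c$. By \ref{p2}, $W_{k+1}$ takes values $>c$ and $<-c$ there. Hence it maps some compact interval $I_{k+1}\subseteq J$ onto $[-c,c]$. By \ref{p4},
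\[
\osc_{I_{k+1}}\lambda^{k+1}y(t_{k+1})\leq\lambda\ell+O(\delta_k^{-1})\leq C\delta_{k+1}^{-1}.
\]
This completes the induction. Any parameter in $\bigcap_kI_k$ gives the required orbit.
\end{proof}

\subsection*{The example for \ref{counter}\ref{cb}}
Now let $a(t):=\exp(-1/\abs{\cos\pi t})$, extended smoothly by $0$ at the half-integers. We define a Lorentzian metric $g_0$ on $M$ by
\[
H:=\nu^2-2PR-a^2P^2=\nu^2-2p_xp_y-a^2\lambda^{2t}p_x^2.
\]
We need two properties of $a$. There are $c_1,c_2>0$ such that for all $k\geq1$:
\begin{gather}
a\lambda^t\leq1\ \text{ on an interval of length $c_1/k$ centered at }k+\tfrac12;\label{slow}\\
\{a\leq\lambda^{-k/2}\}\ \text{ has measure $\leq c_2/k$ in each period of $a$}.\label{fast}
\end{gather}

\begin{proof}[Proof of Theorem \ref{counter}\ref{cb}]
Along a $g_0$-geodesic, $p_x$ and $p_y$ are constant and $\dot t^2=\text{const}+a^2\lambda^{2t}p_x^2$. So $\abs{\dot t}$ is uniformly bounded on $\{t\leq0\}$ and on the intervals in \eqref{slow}, whose total length is infinite. Hence $t$, and with it the velocity, is bounded on bounded parameter intervals. Thus $g_0$ is complete.

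Choose $r\in(0,1)$ such that the square $Q:=[-r,r]^2$ embeds into $\R^2/\Lambda$. Choose a smooth $\Lambda$-periodic function $f(\xi,\zeta)\geq0$ with $\partial_\xi f=0$ and $\partial_\zeta f=2+\zeta/r$ on $Q$. Let $\eps:=r/200$, and let $\phi\geq0$ be smooth, with support in $(-\eps,\eps)$ and $\int\phi(\theta)\lambda^{-\theta}a(\theta)^{-1}\dd\theta=1$. We define $U\in C^\infty(M,\R_{\geq1})$ by
\[
U(t,z):=1+\sum_{k\in\Z}\phi(t-k)\,f(A^{-k}z).
\]
Call an orbit \emph{good} on a $t$-interval iff $p_x=1$, $\nu>0$ and $m:=1+2p_y\geq1$ hold initially, and $A^{-k}(x,y)\in Q+\Lambda$ holds whenever $\abs{t-k}\leq\eps$ with $k\in\Z$. Along a good orbit $\partial_xU=0$. So $p_x$ remains $1$, and
\[
\nu^2=m+(U-1)+a^2\lambda^{2t},\qquad\frac{\dd x}{\dd t}=-\frac{p_y+a^2\lambda^{2t}}{\nu},\qquad\frac{\dd y}{\dd t}=-\frac1\nu,\qquad\frac{\dd m}{\dd t}=\frac{\partial_yU}{\nu}\geq0.
\]

We first describe the passage through $[k-\eps,k+\eps]$ for large $k$. Assume that at $t=k-\eps$ we have $p_x=1$, $\nu>0$, $1\leq m\leq3k$, and $A^{-k}(x,y)\equiv(\xi,\zeta)\in\frac12Q$ modulo $\Lambda$. On this interval $a\geq\frac15$. While the orbit is good, $\nu\geq a\lambda^t$ implies that $m$ grows by at most $3$, and that both coordinates of $A^{-k}(x,y)$ have $t$-derivatives bounded by $10$. So they move by at most $r/10$, and the orbit is good on the whole interval. Since $\nu=a\lambda^t(1+o(1))$ there as $k\to\infty$, the total increase $\Delta m$ satisfies
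\begin{equation}\label{kick}
\abs{\Delta m-2-\zeta/r}\leq\tfrac15.
\end{equation}
In particular, $1\leq\Delta m\leq3$.

Let $k_0$ be large. Consider the orbits with $x=y=0$, $p_x=1$ and $\nu>0$ at $t=k_0+\eps$, parametrized by $m\in I_{k_0}:=[1,\frac54]$. Put $m_k:=m(k+\eps)$. We construct nested compact intervals $I_k$ whose orbits are good up to $t=k+\eps$, such that on $I_k$
\[
k-k_0+1\leq m_k\leq3k,\qquad\osc_{I_k}m_k=\tfrac14,\qquad\osc_{I_k}\lambda^ky(k+\eps)\leq2r.
\]
Assume that $I_k$ has been constructed. On $[k+\eps,k+1-\eps]$, we have $m=m_k$, and $y$ decreases by $\int(m_k+a^2\lambda^{2t})^{-1/2}\dd t$. By \eqref{slow}, the derivative of this integral with respect to $m_k$ is $\leq-c_3k^{-5/2}$ for some constant $c_3>0$. Hence
\[
\osc_{I_k}\lambda^{k+1}y(k+1-\eps)\geq\tfrac14c_3\lambda^{k+1}k^{-5/2}-2\lambda r.
\]
On the other hand, $\nu\geq1$ and $0\leq a\lambda^t-a^2\lambda^{2t}/\nu\leq\nu-a\lambda^t\leq(m+U-1)^{1/2}$. So $\dd x/\dd t=-a\lambda^t+O(k)$ up to this time, and
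\[
\osc_{I_k}\lambda^{-k-1}x(k+1-\eps)=O(k^2\lambda^{-k}).
\]
For large $k_0$, \eqref{dense} therefore gives a compact interval $J\subseteq I_k$ on which the point $A^{-k-1}(x,y)(k+1-\eps)$ stays in one lattice translate of $\frac12Q$ and meets both its bottom and its top edge. By \eqref{kick}, $\osc_Jm_{k+1}\geq1-\frac25-\frac14>\frac14$. Any compact interval $I_{k+1}\subseteq J$ with $\osc_{I_{k+1}}m_{k+1}=\frac14$ then has the required properties.

Take a parameter in $\bigcap_kI_k$. Its orbit satisfies $\nu\geq\max\{m_k^{1/2},a\lambda^k\}$ for $t\geq k+\eps$. By \eqref{fast},
\[
\int_{k+\eps}^{k+1+\eps}\frac{\dd t}{\nu}\leq\frac{c_2}{k\sqrt{k-k_0+1}}+\lambda^{-k/2}.
\]
The right-hand side is summable, so \eqref{goal} holds and $Ug_0$ is incomplete.
\end{proof}

\end{document}
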